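\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\Dl}{\mathbb{D}_\lambda}
\newcommand{\Hl}{\mathbb{H}_\lambda}
\newcommand{\Kl}{\mathbf{K}_\lambda}
\newcommand{\Kln}{\mathbf{K}_{\lambda_0}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hW}{\hat{W}}
\newcommand{\hZ}{\hat{Z}}
\newcommand{\hPhi}{\hat{\Phi}}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step}~#1.}

\begin{document}

\title{A Differential Inequality for the Ballistic Phase\\ of Self-Interacting Random Walks}
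\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ioffe and Velenik on
ballistic behaviour and local limit asymptotics of repulsive and attractive
walks with a drift. The main point is that irreducible pieces of the walk have
exponential tails. We obtain this from a differential inequality for their
generating function, which comes from cutting out a single backtrack. The
argument is the same for both types of interaction and for all directions of the
drift, and it needs neither coarse graining nor local surgery.
\end{abstract}

\section{Introduction and results}

A polymer which is pulled hard enough splits into a string of small pieces that
do not interact. Sharp limit theorems follow once the length of a piece is known
to have an exponential tail. This property is the mass gap of the
Ornstein-Zernike theory, and it is where the difficulty lies.

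For self-avoiding walks, the splitting into irreducible bridges is due to
\citet{Kesten}. The mass gap was proved along an axis by \citet{CC}, see also
\citet[Chapter~4]{MS}, and in general directions by \citet{Ioffe98}. For drifts
along an axis, \citet{Chayes} showed that the self-avoiding walk is ballistic,
and \citet{Flury08} proved a mass gap for walks in an annealed potential.
\citet{IV08} treated general repulsive and attractive interactions and all
directions; the attractive case is also expounded in \citep{Ioffe15}. Their proof
follows \citet{CIV03,CIV08}. It builds skeletons on a large scale, separately for
the two types of interaction, and then finds cone points successively on trunks,
on skeletons and on paths. Recent work on supercritical percolation uses either
the same coarse graining \citep{AK} or an iterated resampling \citep{FH}.

In this note we prove the main result of \citep{IV08} without introducing any
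intermediate scale. Let $f(\epsilon)$ be the total weight of irreducible bridges,
at the critical fugacity for the given drift, with an extra factor
$\e^{\epsilon}$ per step. The argument runs as follows.
\begin{itemize}
\item Bridges can be concatenated freely, so $f(0)\le1$.
\item The derivative $f'$ counts irreducible bridges with a marked time. That time
lies in a backtrack, a portion of the path which gains nothing from the drift.
Long backtracks have exponentially small weight.
\item Removing a backtrack of length $m$ leaves two bridges with $O(1+m)$
irreducible pieces each. Hence $f'$ is bounded by a power series in $f$ whose
radius of convergence exceeds $1$, and $f$ stays finite for small $\epsilon>0$.
\end{itemize}
Only one backtrack is removed, and all the others are absorbed into $f$. So the
entropy of many short backtracks, which coarse graining is designed to control,
never has to be estimated. Section~\ref{sec:gap} carries this out, and replaces
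the coarse graining and the cone point estimates of \citep{IV08}, including those
quoted there from other papers.

We have not found this inequality in the literature, but its ingredients have
precedents. Backtracks are central to the mass gap proof in \citep{CC,MS}.
Bounding a derivative by cutting at a marked point is familiar from
susceptibility estimates \citep{AN}, and the continuity argument from the lace
expansion \citep{Slade}. Discarding the attraction on returning portions of the
path is done in \citep{IV08}. Section~\ref{sec:proof} and the Appendix use
classical methods, which we write out so that the proof depends only on textbook
results.

\subsection{Class of models}
Let $\gamma=(\gamma(0),\dots,\gamma(n))$ be a nearest neighbour path in $\Zd$,
with length $|\gamma|=n\ge0$ and displacement $D(\gamma)=\gamma(n)-\gamma(0)$.
Paths are considered up to translation, and sums run over paths issued from the
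origin. Write $l_x(\gamma)$ for the number of visits to the site $x$ and
$l_b(\gamma)$ for the number of crossings of the bond $b$. Bonds may be taken
oriented or unoriented. The potential is one of
\[
\Phi(\gamma)=\sum_x\phi(l_x(\gamma)),\qquad \Phi(\gamma)=\sum_b\phi(l_b(\gamma)),
\]
where $\phi:\{0,1,2,\dots\}\to[0,\infty]$ always satisfies

\smallskip\noindent
{\bf (N)} $\phi$ is non-decreasing, $\phi(0)=0$ and $\phi(1)<\infty$.

\smallskip\noindent
The model is \emph{repulsive} if

\smallskip\noindent
{\bf (R)} $\phi(l+m)\ge\phi(l)+\phi(m)$ for all $l,m$,

\smallskip\noindent
and \emph{attractive} if both of the following hold:

\smallskip\noindent
{\bf (A)} $\phi(l+m)\le\phi(l)+\phi(m)$ for all $l,m$;

\smallskip\noindent
{\bf (SL)} $\phi(n)/n\to0$ as $n\to\infty$.

\smallskip\noindent
Self-avoiding walks and the Domb-Joyce model are repulsive. Suitably normalised,
reinforced polymers and walks in an annealed random potential are attractive.

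For $h\in\Rd$ and $\lambda\in\mathbb{R}$ set
$W_{h,\lambda}(\gamma)=\e^{-\Phi(\gamma)+(h,D(\gamma))-\lambda|\gamma|}$. The
partition functions and the measure on $n$-step paths are
\[
Z_{n,x}=\sum_{|\gamma|=n,\,D(\gamma)=x}\e^{-\Phi(\gamma)},\qquad
Z_n^h=\sum_x\e^{(h,x)}Z_{n,x},\qquad
\bbP_n^h(\gamma)=\frac{W_{h,0}(\gamma)}{Z_n^h}.
\]

\subsection{Free energy, Lyapunov exponents and Wulff shapes}
The free energy
\[
\Lambda(h)=\lim_{n\to\infty}\frac1n\log Z_n^h
\]
exists and is finite (Subsection~\ref{ss:weights}). It is convex and has the
symmetries of the lattice, so its minimum is $\lambda_0=\Lambda(0)$.

In the attractive case the critical drifts are described as follows. For
$\lambda>\lambda_0$ let $\Dl(x)=\sum_n\e^{-\lambda n}Z_{n,x}$, and let $\Hl(x)$ be
the contribution to this sum of the paths which visit $x$ only once. Put
\begin{equation}\label{xi}
\xi_\lambda(x)=-\lim_{M\to\infty}\frac1M\log\Dl(\lfloor Mx\rfloor)
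=-\lim_{M\to\infty}\frac1M\log\Hl(\lfloor Mx\rfloor)
\end{equation}
and $\xi_{\lambda_0}=\lim_{\lambda\downarrow\lambda_0}\xi_\lambda$. The Wulff
shapes are $\Kl=\{h:(h,x)\le\xi_\lambda(x)\text{ for all }x\in\Rd\}$,
$\lambda\ge\lambda_0$. The following known facts are proved in the Appendix.

\begin{proposition}\label{pro:phase}
In the attractive case $\lambda_0=\log(2d)$, the limits in \eqref{xi} exist and
agree, and $\Kln=\{h:\Lambda(h)=\lambda_0\}$. In the repulsive case
$\Lambda(h)>\lambda_0$ for all $h\ne0$.
\end{proposition}

\subsection{Main result}
Let $\Lambda^*(u)=\sup_g\{(g,u)-\Lambda(g)\}$, and define the convex function
\begin{equation}\label{J}
J_h(u)=\Lambda^*(u)-(h,u)+\Lambda(h).
\end{equation}
We write $\|\cdot\|$ for the Euclidean norm and $B_\epsilon(v)$ for open balls.
Call the model \emph{degenerate} if $d=1$ and the path $(0,1,2,1,2)$ has infinite
potential. Attractive models are never degenerate.

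\begin{theorem}[\citealp{IV08}]\label{thm:main}
Let the model be repulsive or attractive, and let $h\in\Rd$.

\smallskip\noindent
1) Under $\bbP_n^h$, $D(\gamma)/n$ satisfies the large deviation (LD) principle
with rate function $J_h$. For repulsive models in $d=1$ the lower bound is
asserted only at the points $u$ with $|u|\ge\Lambda'(0+)$.

\smallskip\noindent
2) If the model is attractive and $h\in\operatorname{int}\Kln$, then there is
$c>0$ such that $J_h(u)\ge c\|u\|$ for all $u$.

\smallskip\noindent
3) Suppose that the model is repulsive and $h\ne0$, or that it is attractive and
$h\notin\Kln$. Then $\bar v_h=\nabla\Lambda(h)$ exists and is non-zero. For every
$\epsilon>0$ there is $\kappa>0$ such that, for all large $n$,
\begin{equation}\label{ballistic}
\bbP_n^h\bigl(D(\gamma)/n\notin B_\epsilon(\bar v_h)\bigr)\le\e^{-\kappa n}.
\end{equation}
Unless the model is degenerate, the following also holds for some
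$\epsilon\in(0,\|\bar v_h\|)$. On $B_\epsilon(\bar v_h)$ the function $J_h$ is real
analytic, has a positive definite Hessian and attains its minimum $0$ at
$\bar v_h$. There is a positive real analytic function $G$ on this ball such that
\begin{equation}\label{local}
\bbP_n^h\bigl(D(\gamma)=x\bigr)=\frac{G(x/n)}{n^{d/2}}\,\e^{-nJ_h(x/n)}\,(1+o(1)),
\end{equation}
uniformly in $x\in\Zd$ with $x/n\in B_\epsilon(\bar v_h)$ and
$\|x\|_1\equiv n\pmod 2$.
\end{theorem}

\begin{remark}
The provisos on parity and on $d=1$ are not written in \citep{IV08}, but the
statement is false without them. Sites of the wrong parity cannot be reached. For
the self-avoiding walk on $\mathbb{Z}$ the true rate function is finite exactly at
$\pm1$, so it is not convex. In a degenerate model every bridge of finite
potential is straight, so $|\bar v_h|=1$ by \eqref{derivatives} below, and
\eqref{local} cannot hold on both sides of $\bar v_h$.
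\end{remark}

\begin{remark}
We do not discuss the further results of \citep{IV08} on perturbations and
patterns. Critical drifts $h\in\partial\Kln$ are studied in \citep{IV12}. Our
argument uses $\Lambda(h)>\lambda_0$ and gives no mass gap for them.
\end{remark}

Below, $c$ and $C$ are positive constants which may change from line to line.

\section{Irreducible decomposition of paths}

We write $\gamma[a,b]=(\gamma(a),\dots,\gamma(b))$, and $\eta\circ\eta'$ for
concatenation. The $2d$ unit vectors $\sfe=\pm\sfe_j$ are also viewed as one-step
paths.

\subsection{Weights of concatenated paths}\label{ss:weights}
Define $\hPhi,\hW,\hZ$ like $\Phi,W,Z$, except that the visit at time $0$ is not
counted in the site local times. Thus $W\le\hW$. Nothing changes for bond
potentials. For site potentials $\hPhi(\sfe\circ\gamma)=\Phi(\gamma)$, whence
\begin{equation}\label{hat}
\hZ_{n+1,x}=\sum_{\sfe}Z_{n,x-\sfe},\qquad
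\hZ_{n+1}^h=Z_n^h\sum_{\sfe}\e^{(h,\sfe)}.
\end{equation}
If the initial visit of $\eta'$ is not counted, the local times of
$\eta\circ\eta'$ are the sums of those of its two parts. So under {\bf (R)}, for
any values of the parameters,
\begin{equation}\label{concat}
\hW(\eta\circ\eta')\le\hW(\eta)\hW(\eta'),\qquad
W(\eta\circ\eta')\le W(\eta)\hW(\eta'),
\end{equation}
and the reverse inequalities hold under {\bf (A)}. In particular $\hZ_n^h$ is sub-
or super-multiplicative. It lies between $\e^{-(\phi(1)+\|h\|)n}$ and
$(2d\,\e^{\|h\|})^n$. By Fekete's lemma and \eqref{hat}, $\hZ_n^h$ and $Z_n^h$ have
the same finite growth rate $\Lambda(h)$, and
\begin{equation}\label{fekete}
\inf_n\e^{-n\Lambda(h)}Z_n^h>0\quad\text{in the repulsive case.}
\end{equation}

\subsection{Renewal times and bridges}
Fix $h\ne0$. The \emph{height} of an $n$-step path $\gamma$ at time $i$ is
$y_i=(h,\gamma(i))$. A time $k\in\{0,\dots,n\}$ is a \emph{renewal time} if
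\[
y_i\le y_k\ \text{ for all } i\le k\qquad\text{and}\qquad
y_j>y_k\ \text{ for all } j>k.
\]
The path is a \emph{bridge} if $0$ and $n$ are renewal times, that is, if
$y_0<y_j\le y_n$ for $1\le j\le n$. It is \emph{irreducible} if it has no renewal
time $k$ with $0<k<n$. We use four families of irreducible paths:
\begin{itemize}
\item $\Omega$, the irreducible bridges of positive length;
\item $\Omega_{\rm L}$, the paths whose only renewal time is the final time;
\item $\Omega_{\rm R}$, the paths whose only renewal time is $0$;
\item $\Omega_\emptyset$, the paths without renewal times.
\end{itemize}
The path of length zero is a bridge, and belongs to both $\Omega_{\rm L}$ and
$\Omega_{\rm R}$.

The junction of $\eta\circ\eta'$ is a renewal time if and only if it is one for
both $\eta$ and $\eta'$. When this happens, the renewal times of $\eta\circ\eta'$
are exactly those of the two parts. Cutting at all renewal times therefore
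identifies the paths outside $\Omega_\emptyset$ with arbitrary strings
\begin{equation}\label{decomp}
\gamma=\omega_{\rm L}\circ\omega_1\circ\dots\circ\omega_k\circ\omega_{\rm R},
\qquad k\ge0,\quad\omega_{\rm L}\in\Omega_{\rm L},\quad\omega_i\in\Omega,\quad
\omega_{\rm R}\in\Omega_{\rm R}.
\end{equation}
Bridges correspond to the strings $\omega_1\circ\dots\circ\omega_k$, and we call
the $\omega_i$ their \emph{pieces}.

Say that two portions $\eta,\eta'$ of a path are \emph{separated} if, for some $y$,
all the heights along $\eta$ are at most $y$, while every step of $\eta'$ ends at a
height above $y$. They then share no bond, and no site except possibly the initial
site of $\eta'$, to which $\eta'$ does not return. The portions before and after a
renewal time are separated, so \eqref{concat} holds there with equality. For the
path \eqref{decomp} this gives
\begin{equation}\label{product}
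W(\gamma)=W(\omega_{\rm L})\,\hW(\omega_1)\cdots\hW(\omega_k)\,\hW(\omega_{\rm R}),
\end{equation}
and the $\hW$-weight of a bridge is the product of those of its pieces. For
$\mu>\Lambda(h)$ it follows that
\[
\sum_{k\ge0}\Bigl(\sum_{\omega\in\Omega}\hW_{h,\mu}(\omega)\Bigr)^k
\le\sum_n\e^{-\mu n}\hZ_n^h<\infty.
\]
So the inner sum is less than $1$. Letting $\mu\downarrow\Lambda(h)$, we obtain
\begin{equation}\label{apriori}
\sum_{\omega\in\Omega}\hW_{h,\Lambda(h)}(\omega)\le1.
\end{equation}

\section{The mass gap}\label{sec:gap}

In this section $h$ is such that $\lambda=\Lambda(h)>\lambda_0$, and $\hW$ stands
for $\hW_{h,\lambda}$.

\subsection{Backtracks}
A \emph{backtrack} is a path $\beta$ with $(h,D(\beta))\le0$. Set
\[
w(\beta)=\begin{cases}
\e^{-\hPhi(\beta)-\lambda|\beta|}&\text{in the repulsive case,}\\
\e^{-\lambda|\beta|}&\text{in the attractive case,}
\end{cases}
\]
and let $w_m$ be the sum of $w$ over all $m$-step paths. Since
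$\lambda_0=\log(2d)$ in the attractive case, in both cases
\begin{equation}\label{wm}
w_m=\e^{-(\lambda-\lambda_0)m+o(m)}.
\end{equation}
If $\beta$ and $\beta'$ are backtracks, then
\begin{align}
\hW(\alpha\circ\beta\circ\alpha')&\le\hW(\alpha)\,w(\beta)\,\hW(\alpha')
\quad\text{whenever $\alpha,\alpha'$ are separated,}\label{cut1}\\
\hW(\beta\circ\alpha\circ\beta')&\le w(\beta)\,\hW(\alpha)\,w(\beta').\label{cut2}
\end{align}
In the repulsive case both bounds follow from \eqref{concat}. In the attractive
case, delete the contribution of the backtracks to the local times. By {\bf (N)}
this does not increase the potential, and what remains is
$\hPhi(\alpha)+\hPhi(\alpha')$, respectively $\hPhi(\alpha)$. The rest of the
section does not distinguish between the two cases.

\subsection{Bridges inside an irreducible path}
Let $h_{\max}$ and $h_{\min}$ be the largest and the smallest non-zero value of
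$|h_j|$, and put $\tau=h_{\max}/h_{\min}$. A step changes the height by at most
$h_{\max}$, and an upward step raises it by at least $h_{\min}$.

\begin{lemma}\label{lem:few}
Let $\gamma$ be irreducible and let $\alpha=\gamma[a,b]$ be a bridge. Suppose that
$p,q\ge0$ satisfy
\[
y_i\le y_a+p\,h_{\max}\ \text{ for } i\le a,\qquad
y_j\ge y_b-q\,h_{\max}\ \text{ for } j\ge b.
\]
Then $\alpha$ has at most $1+\tau(p+q)$ pieces.
\end{lemma}

\begin{proof}
Let $a=r_0<\dots<r_k=b$ be the renewal times of $\alpha$. Each piece starts with an
upward step and ends at its maximal height, so it rises by at least $h_{\min}$. For
$0<l<k$, the time $r_l$ is not a renewal time of $\gamma$. Either $y_{r_l}<y_i$ for
some $i<a$, which forces $l\le\tau p$, or $y_{r_l}\ge y_j$ for some $j>b$, which
forces $k-l\le\tau q$. Hence $k-1\le\tau(p+q)$.
\end{proof}

\subsection{The differential inequality}

\begin{theorem}\label{thm:gap}
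There exists $\nu>0$ such that
$\displaystyle\sum_{\gamma\ \mathrm{irreducible}}\hW(\gamma)\,\e^{\nu|\gamma|}<\infty$.
\end{theorem}

\begin{proof}
For $N\ge1$ consider the finite sum
\[
f_N(\epsilon)=\sum_{\omega\in\Omega,\,|\omega|\le N}\hW(\omega)\,\e^{\epsilon|\omega|}.
\]

\step{1} We claim that
\begin{equation}\label{ODE}
f_N'(\epsilon)\le\sum_{m\ge0}(m+1)\,w_m\,\e^{\epsilon m}
\Bigl(\sum_{0\le j\le1+\tau m}f_N(\epsilon)^j\Bigr)^2.
\end{equation}
The left-hand side is the sum of $\hW(\omega)\e^{\epsilon|\omega|}$ over the pairs
$(\omega,k)$ with $\omega\in\Omega$ and $1\le k\le n=|\omega|\le N$. Given such a
pair, let $s$ be the last time in $[0,k]$ at which $\max_{i\le k}y_i$ is attained,
and let $t$ be the last time in $[0,n]$ with $y_t\le y_s$. Then $s\le k\le t$. Put
\[
\alpha=\omega[0,s],\qquad\beta=\omega[s,t],\qquad\alpha'=\omega[t,n],\qquad m=t-s.
\]
By the choice of $s$ and $t$, and because $\omega$ is a bridge,
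\begin{equation}\label{order}
y_0<y_i\le y_s\ \text{ for } 0<i\le s,\qquad
y_t\le y_s<y_j\le y_n\ \text{ for } t<j\le n.
\end{equation}
So $\alpha$ and $\alpha'$ are separated bridges, and $\beta$ is a backtrack. The
heights along $\beta$ differ from each other by at most $m\,h_{\max}$. Together
with \eqref{order}, this shows that Lemma~\ref{lem:few} applies to $\alpha$ with
$(p,q)=(0,m)$ and to $\alpha'$ with $(p,q)=(m,0)$. Each of the two bridges thus has
at most $1+\tau m$ pieces, all of length at most $N$. The sum of
$\hW(\alpha)\e^{\epsilon|\alpha|}$ over all bridges with these two properties is
the expression in brackets in \eqref{ODE}. A triple $(\alpha,\beta,\alpha')$
determines $\omega$ and leaves at most $m+1$ choices for $k$. Now \eqref{ODE}
follows from \eqref{cut1}.

\step{2} Let $\delta=(\lambda-\lambda_0)/(2\tau+2)$ and
$S_m=\sum_{0\le j\le1+\tau m}\e^{\delta j}$, so that $S_m\le C\e^{\delta\tau m}$.
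By \eqref{wm},
\[
C_0=\sum_{m\ge0}(m+1)\,w_m\,\e^{\delta m}S_m^2
\]
is finite, and $C_0\ge w_0=1$. Put $\nu=\delta/C_0$, which does not depend on $N$.
By \eqref{ODE}, $f_N'\le C_0$ at every point of $[0,\nu]$ where $f_N\le\e^\delta$.
By \eqref{apriori}, $f_N(0)\le1$. If $f_N$ first reached $\e^\delta$ at some
$\epsilon\le\nu$, we would get $\e^\delta\le1+C_0\nu=1+\delta$, which is false.
Hence $f_N(\nu)\le\e^\delta$ for every $N$, and
\begin{equation}\label{gapOmega}
\sum_{\omega\in\Omega}\hW(\omega)\,\e^{\nu|\omega|}\le\e^\delta.
\end{equation}

\step{3} Let $\gamma$ be any irreducible path, of length $n$. Let $a$ be the last
time at which its height is minimal, and let $b$ be the last time at which
$\max_{a\le i\le n}y_i$ is attained. Then $\gamma[0,a]$ and $\gamma[b,n]$ are
backtracks, of lengths $p=a$ and $q=n-b$, and $\gamma[a,b]$ is a bridge. By
Lemma~\ref{lem:few} this bridge has at most $1+\tau(p+q)$ pieces. So \eqref{cut2}
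and \eqref{gapOmega} give
\[
\sum_{\gamma\ \mathrm{irreducible}}\hW(\gamma)\,\e^{\nu|\gamma|}
\le\sum_{p,q\ge0}w_p\,w_q\,\e^{\nu(p+q)}S_{p+q}.
\]
The right-hand side is finite by \eqref{wm}, since
$\nu+\delta\tau<\lambda-\lambda_0$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

By Proposition~\ref{pro:phase}, the hypothesis of part 3) of
Theorem~\ref{thm:main} says precisely that $\lambda=\Lambda(h)>\lambda_0$. We assume
this in the first three subsections. Using a lattice symmetry, we also assume there
that $h_1=h_{\max}$.

\subsection{Analyticity of the free energy}
For $\zeta\in\mathbb{C}^d$ and $z\in\mathbb{C}$ put
\[
F(\zeta,z)=\sum_{\omega\in\Omega}\e^{-\hPhi(\omega)+(\zeta,D(\omega))}z^{|\omega|},
\]
where the scalar product is extended bilinearly. Define $F_{\rm R}$ by the same sum
over $\Omega_{\rm R}$. Define $F_{\rm L}$ and $F_\emptyset$ by the sums over
$\Omega_{\rm L}$ and $\Omega_\emptyset$, with $\Phi$ in place of $\hPhi$. Let
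$z_0=\e^{-\lambda}$. By Theorem~\ref{thm:gap}, the four series converge absolutely
to bounded analytic functions in the domain
\[
\|\operatorname{Re}\zeta-h\|<\nu/2,\qquad|z|<z_0\e^{\nu/2},
\]
to which we restrict ourselves from now on. By \eqref{decomp} and \eqref{product},
\begin{equation}\label{OZ}
\sum_{n\ge0}Z_n^\zeta z^n
=F_\emptyset(\zeta,z)+\frac{F_{\rm L}(\zeta,z)F_{\rm R}(\zeta,z)}{1-F(\zeta,z)}
\end{equation}
whenever $F(\operatorname{Re}\zeta,|z|)<1$, and in particular for small $z$.

We know from \eqref{apriori} that $F(h,z_0)\le1$. If the inequality were strict,
\eqref{OZ} would converge for $\zeta=h$ and some $z>z_0$, contrary to the
definition of $\Lambda(h)$. So $F(h,z_0)=1$, and $\bbQ=\hW_{h,\lambda}$ is a
probability measure on $\Omega$ under which $|\omega|$ has an exponential tail. It
charges the one-step path $\sfe_1$. We write $\bbQ(\cdot)$ also for expectations.

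\begin{lemma}\label{lem:pole}
The function $\Lambda$ extends analytically to a complex neighbourhood $U$ of $h$.
There is an analytic function $\Psi$ on $U$, positive at real points, such that
uniformly in $\zeta\in U$,
\begin{equation}\label{pole}
Z_n^\zeta=\Psi(\zeta)\,\e^{n\Lambda(\zeta)}+O(\e^{n(\lambda-c)}).
\end{equation}
\end{lemma}

\begin{proof}
We have $F(h,z)=\bbQ((z/z_0)^{|\omega|})$ and $\bbQ(|\omega|=1)>0$. So $z_0$ is the
only zero of $1-F(h,\cdot)$ in the disc $|z|\le z_0$. It is simple, as
$\partial_zF(h,z_0)>0$. Choose $r>z_0$ such that there is no other zero in
$|z|\le r$. By Rouch\'e's theorem and the implicit function theorem, for $\zeta$
near $h$ the function $1-F(\zeta,\cdot)$ has a single zero $z(\zeta)$ in this disc,
which is simple and analytic in $\zeta$. Moreover $1-F$ stays away from $0$ on the
circle $|z|=r$. The residue theorem, applied to \eqref{OZ}, gives
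\[
Z_n^\zeta=\Psi(\zeta)\,z(\zeta)^{-n}+O(r^{-n}),\qquad
\Psi(\zeta)=\frac{F_{\rm L}F_{\rm R}}{z\,\partial_zF}\bigl(\zeta,z(\zeta)\bigr).
\]
For real $\zeta$ the zero is real by uniqueness, and positive by continuity. Hence
$\Psi(\zeta)>0$ and $\Lambda(\zeta)=-\log z(\zeta)$. This formula defines the
extension.
\end{proof}

In particular $\bar v_h=\nabla\Lambda(h)$ exists. By convexity
$(h,\bar v_h)\ge\Lambda(h)-\Lambda(0)>0$, so $\bar v_h\ne0$. For $\epsilon>0$,
$\sfe=\pm\sfe_j$ and small $t>0$,
\[
\bbP_n^h\bigl((\sfe,D(\gamma)-n\bar v_h)\ge\epsilon n\bigr)
\le\e^{-nt((\sfe,\bar v_h)+\epsilon)}\,\frac{Z_n^{h+t\sfe}}{Z_n^h}
\le C\e^{-n(t\epsilon-Ct^2)}.
\]
A union bound over $\sfe$ proves \eqref{ballistic}.

\subsection{The rate function near its minimum}
In this subsection and the next, the model is not degenerate. Let $\mathcal{L}$ be
the subgroup of $\mathbb{Z}^{d+1}$ generated by the vectors $(D(\omega),|\omega|)$
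with $\bbQ(\omega)>0$. We claim that
\begin{equation}\label{lattice}
(\pm\sfe_j,1)\in\mathcal{L}\quad\text{for } j=1,\dots,d.
\end{equation}
Indeed, $\mathcal{L}$ contains $(D(\alpha),|\alpha|)$ for every bridge $\alpha$ of
finite potential, and in particular $(\sfe_1,1)$. Since $h_1=h_{\max}$, the path
$\sfe_1\circ\sfe_1\circ\sfe\circ\sfe_1$ is a bridge for every $\sfe$. So
$(\sfe,1)\in\mathcal{L}$ whenever this path has finite potential. That is the case
for $\sfe\ne-\sfe_1$, when the path is self-avoiding. For $\sfe=-\sfe_1$ and $d=1$
it is our assumption. For $d\ge2$ use
$(-\sfe_1,1)=(\sfe_2,1)+(-\sfe_2,1)-(\sfe_1,1)$.

Differentiating the identity $F(g,\e^{-\Lambda(g)})=1$ twice at $g=h$ gives, for
$a\in\Rd$,
\begin{equation}\label{derivatives}
\bar v_h=\frac{\bbQ(D(\omega))}{\bbQ(|\omega|)},\qquad
\bigl(a,\mathrm{d}^2\Lambda(h)\,a\bigr)
=\frac{\bbQ\bigl((a,D(\omega)-|\omega|\bar v_h)^2\bigr)}{\bbQ(|\omega|)}.
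\end{equation}
If the last expression is zero, the linear form $(x,n)\mapsto(a,x-n\bar v_h)$
vanishes on $\mathcal{L}$, and then $a=0$ by \eqref{lattice}. So
$\mathrm{d}^2\Lambda(h)$ is positive definite, and $\nabla\Lambda$ has a real
analytic local inverse $u\mapsto g(u)$ with $g(\bar v_h)=h$. By convexity the
supremum defining $\Lambda^*(u)$ is attained at $g(u)$. Thus, near $\bar v_h$,
\begin{equation}\label{Jlocal}
J_h(u)=(g(u)-h,u)-\Lambda(g(u))+\Lambda(h).
\end{equation}
This function is real analytic, with gradient $g(u)-h$ and Hessian
$(\mathrm{d}^2\Lambda(g(u)))^{-1}$. The assertions about $J_h$ in part 3) follow.

\subsection{Local limit asymptotics}
By Taylor's formula there are $\rho\in(0,1)$ and a compact neighbourhood
$V\subset\Rd$ of $h$ such that, for $g\in V$ and $\|\theta\|\le\rho$, we have
$g+\ii\theta\in U$ and
\begin{equation}\label{near}
\operatorname{Re}\Lambda(g+\ii\theta)\le\Lambda(g)-c\|\theta\|^2.
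\end{equation}
Let $T$ be the torus $(\mathbb{R}/2\pi\mathbb{Z})^d$ with the open balls of radius
$\rho$ around $0$ and $\boldsymbol{\pi}=(\pi,\dots,\pi)$ removed.

Suppose that $F(h+\ii\theta,z)=1$ with $|z|\le z_0$. Then
$\e^{\ii(\theta,D(\omega))}(z/z_0)^{|\omega|}=1$ for $\bbQ$-almost all $\omega$. By
\eqref{lattice}, $\e^{\pm\ii\theta_j}z/z_0=1$ for all $j$, so $\theta$ is $0$ or
$\boldsymbol{\pi}$ on the torus. By compactness we can therefore shrink $V$ and
find $r'>z_0$ such that $1-F(g+\ii\theta,z)$ stays away from $0$ for $g\in V$,
$\theta\in T$ and $|z|\le r'$. Cauchy's estimate for \eqref{OZ} gives
\begin{equation}\label{far}
Z_n^{g+\ii\theta}=O(\e^{n(\lambda-c)})\quad\text{uniformly in } g\in V,\ \theta\in T.
\end{equation}
After shrinking $V$ once more, the error terms in \eqref{pole} and \eqref{far} are
exponentially small compared with $\e^{n\Lambda(g)}$, uniformly in $g\in V$. Choose
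$\epsilon\in(0,\|\bar v_h\|)$ so that $g(u)$ is defined and lies in $V$ for all $u$
in the closure of $B_\epsilon(\bar v_h)$.

Let $x$ be as in \eqref{local}, and put $u=x/n$ and $g=g(u)$. Fourier inversion
reads
\[
\e^{(g,x)}Z_{n,x}=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}
Z_n^{g+\ii\theta}\,\e^{-\ii(\theta,x)}\,\mathrm{d}\theta.
\]
A shift of $\theta$ by $\boldsymbol{\pi}$ multiplies each factor of the integrand
by $(-1)^n$, so the two balls contribute equally. By \eqref{pole} and \eqref{far},
\[
\e^{(g,x)-n\Lambda(g)}Z_{n,x}
=\frac2{(2\pi)^d}\int_{\|\theta\|<\rho}\Psi(g+\ii\theta)\,
\e^{n(\Lambda(g+\ii\theta)-\Lambda(g)-\ii(\theta,u))}\,\mathrm{d}\theta+O(\e^{-cn}).
\]
Substitute $\theta=t/\sqrt n$. As $u=\nabla\Lambda(g)$, the exponent becomes
$-\frac12(t,\mathrm{d}^2\Lambda(g)\,t)+O(\|t\|^3/\sqrt n)$, and its real part is at
most $-c\|t\|^2$ by \eqref{near}. Both estimates are uniform in $g$. By dominated
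convergence, uniformly in $x$,
\[
\e^{(g,x)-n\Lambda(g)}Z_{n,x}
=\frac{2\Psi(g)}{\sqrt{(2\pi n)^d\det\mathrm{d}^2\Lambda(g)}}\,(1+o(1)).
\]
Finally, $\bbP_n^h(D(\gamma)=x)=\e^{(h,x)}Z_{n,x}/Z_n^h$. Using \eqref{pole} at
$\zeta=h$ and \eqref{Jlocal}, we obtain \eqref{local} with
\[
G(u)=\frac{2\Psi(g(u))}{\Psi(h)\sqrt{(2\pi)^d\det\mathrm{d}^2\Lambda(g(u))}}.
\]
This completes the proof of part 3).\qed

\subsection{Large deviations and the sub-ballistic phase}
Now let $h$ be arbitrary. In the setting of part 2), Proposition~\ref{pro:phase}
shows that $\Lambda$ is constant on a closed ball of some radius $c>0$ around $h$.
Hence $J_h(u)\ge\sup_{\|g-h\|\le c}(g-h,u)=c\|u\|$, which is part 2).

We turn to part 1). The upper bound of the G\"artner-Ellis theorem
\citep[Theorem~2.3.6(a)]{DZ} applies to random vectors $X_n$ such that
$\frac1n\log\mathbb{E}\,\e^{n(g,X_n)}$ has a finite limit for every $g\in\Rd$. It
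states that the LD upper bound holds for closed sets, with the Legendre transform
of the limit as rate function. For $X_n=D(\gamma)/n$ the limit is
$\Lambda(h+g)-\Lambda(h)$, whose transform is $J_h$.

As $\Lambda$ need not be differentiable everywhere, the lower bound needs a
separate argument. We use super-additivity, in the manner of \citet{BZ}. For an
array $Y=(Y_{n,x})$ of non-negative numbers put
\[
\sigma_Y(u)=\lim_{r\downarrow0}\,\liminf_{n\to\infty}\,\frac1n
\log\max_{x\in\Zd:\,\|x-nu\|<rn}Y_{n,x}.
\]
In view of \eqref{J}, the lower bound at $u$ follows from
$\sigma_Z(u)\ge-\Lambda^*(u)$. By symmetry we may assume that $u_1\ge0$.

In the attractive case let $Y=\hZ$. In the repulsive case let $Y_{n,x}$ be the
contribution to $\hZ_{n,x}$ of the bridges in direction $\sfe_1$, that is, with the
first coordinate as height. Then $\sigma_Z\ge\sigma_Y$ by \eqref{hat}. In both
cases the paths counted in $Y$ can be concatenated, with super-multiplicative
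weights. So $Y_{n+m,x+x'}\ge Y_{n,x}Y_{m,x'}$, and
\[
\Gamma(g)=\lim_{n\to\infty}\frac1n\log\sum_x\e^{(g,x)}Y_{n,x}
\]
is a well-defined finite convex function, with $\Gamma\le\Lambda$.

The function $\sigma_Y$ is upper semicontinuous by construction, and bounded above.
Concatenating paths of lengths $\lfloor tn\rfloor$ and $n-\lfloor tn\rfloor$ shows
that it is concave. Since $Y_{kN+j,\,kx+j\sfe_1}\ge Y_{N,x}^k\e^{-j\phi(1)}$, we
have $\sigma_Y(x/N)\ge\frac1N\log Y_{N,x}$. As $Y_{N,x}$ vanishes for all but
$O(N^d)$ sites $x$, it follows that $\sup_v\{(g,v)+\sigma_Y(v)\}\ge\Gamma(g)$ for
all $g$. A proper, lower semicontinuous, convex function equals its double Legendre
transform (the Fenchel-Moreau theorem). Applied to $-\sigma_Y$, this gives
$\sigma_Y\ge-\Gamma^*$. It remains to show that
\begin{equation}\label{dual}
(g,u)-\Gamma(g)\le\Lambda^*(u)\quad\text{for all } g\in\Rd.
\end{equation}

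In the attractive case $\Gamma=\Lambda$, and there is nothing to prove. In the
repulsive case write $g=(t,g')$, with $t$ the first coordinate. For $t\ge0$,
Lemma~\ref{lem:HW} of the Appendix shows that $\Gamma(g)=\Lambda(g)$, and
\eqref{dual} holds. Let $t<0$.

Suppose first that $d\ge2$. For $g'\ne0$ the even function $\Lambda(\cdot,g')$ is
differentiable at $0$, by Lemma~\ref{lem:pole}. The convex function
$\Gamma(\cdot,g')$ therefore has right derivative zero at $0$, so that
$\Gamma(t,g')\ge\Gamma(0,g')=\Lambda(0,g')$. By continuity the same is true for
$g'=0$. Since $tu_1\le0$,
\[
(g,u)-\Gamma(g)\le((0,g'),u)-\Lambda(0,g')\le\Lambda^*(u).
\]
If $d=1$, convexity gives $\Gamma(t)\ge\Lambda(0)+t\Lambda'(0+)$. For
$u\ge\Lambda'(0+)$ we get $tu-\Gamma(t)\le-\Lambda(0)\le\Lambda^*(u)$.
Theorem~\ref{thm:main} is proved.\qed

\appendix
\section{Identification of the ballistic drifts}

We prove Proposition~\ref{pro:phase}. Nothing from Sections~\ref{sec:gap}
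and~\ref{sec:proof} is used here.

\subsection{Attractive case}
The arguments are essentially those of \citet{Flury07} and \citet{IV08}. Clearly
$Z_n^0\le(2d)^n$. The function $\prod_j\cos\frac{\pi x_j}{2R+2}$ is a positive
eigenvector of the adjacency matrix of the box $\{-R,\dots,R\}^d$, with eigenvalue
$2d\cos\frac{\pi}{2R+2}$, and it is largest at the origin. So at least
$(2d\cos\frac{\pi}{2R+2})^n$ paths of length $n$ stay in the box. Each has
potential at most $2d(2R+1)^d\phi(n+1)$, which is $o(n)$ by {\bf (SL)}. Letting
$n\to\infty$ and then $R\to\infty$ gives $\lambda_0=\log(2d)$.

Let $\lambda>\lambda_0$ and $C_\lambda=\sum_n(2d)^n\e^{-\lambda n}$. Cut paths at
their first visit to $x$. By {\bf (N)} and {\bf (A)},
\[
\Hl(x)\le\Dl(x)\le C_\lambda\Hl(x),\qquad\Hl(x)\Dl(x')\le\Dl(x+x').
\]
So the finite function $\psi(x)=\log(C_\lambda/\Dl(x))$ is sub-additive on $\Zd$,
and hence also Lipschitz. A path to $x$ has at least $\|x\|_1$ steps, which gives
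$\psi(x)\ge(\lambda-\lambda_0)\|x\|_1$. By Fekete's lemma the limits in \eqref{xi}
exist and agree for $x\in\Zd$. The Lipschitz property extends this to rational and
then to real $x$. Fekete's lemma also gives $\xi_\lambda\le\psi$ on $\Zd$. Thus
\begin{equation}\label{Dbound}
\Dl(x)\le C_\lambda\e^{-\xi_\lambda(x)},\qquad
\xi_\lambda(x)\ge(\lambda-\lambda_0)\|x\|_1.
\end{equation}

Since $\xi_\lambda$ is non-decreasing in $\lambda$, we have
$\Kln=\bigcap_{\lambda>\lambda_0}\Kl$. Consider the identity
\begin{equation}\label{series}
\sum_x\e^{(g,x)}\Dl(x)=\sum_n\e^{-\lambda n}Z_n^g,\qquad\lambda>\lambda_0.
\end{equation}
If $\Lambda(h)=\lambda_0$, the series converges at $g=h$. Then
$\Dl(x)\le C\e^{-(h,x)}$, so $h\in\Kl$ for all $\lambda>\lambda_0$. Conversely, let
$h\in\Kln$ and $0<t<1$. By \eqref{Dbound}, the series \eqref{series} at $g=th$ is
at most $C_\lambda\sum_x\e^{-(1-t)\xi_\lambda(x)}<\infty$, so
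$\Lambda(th)\le\lambda$. Letting $t\uparrow1$ and $\lambda\downarrow\lambda_0$ gives
$\Lambda(h)=\lambda_0$.\qed

\subsection{Repulsive case}
Here heights, bridges and $\Omega$ refer to the direction $\sfe_1$. The next lemma
adapts the argument of \citet{HW} and \citet{Kesten} for self-avoiding walks; see
\citet[Section~3.1]{MS}.

\begin{lemma}\label{lem:HW}
If $g\in\Rd$ and $g_1\ge0$, then
$\sum_{\alpha\ \mathrm{bridge}}\hW_{g,\Lambda(g)}(\alpha)=\infty$.
\end{lemma}

\begin{proof}
All weights are taken with parameters $(g,\Lambda(g))$. Let $b_L$ be the total
$\hW$-weight of the bridges which end at height $L$. Let $H_L$ be that of the paths
whose heights at all positive times lie in $\{1,\dots,L\}$, so that $H_0=1$. If
such a path reaches height $L$, cut it at its last visit to that height. The first
part is a bridge. After reflection of the first coordinate, the second part is
counted in $H_{L-1}$, and the reflection does not decrease its weight because
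$g_1\ge0$. By \eqref{concat}, $H_L\le(1+b_L)H_{L-1}$. Hence
$H=\sup_LH_L\le\exp(\sum_{L\ge1}b_L)$.

Now cut an arbitrary path at the last time its height is minimal,
$\gamma=\eta\circ\eta'$. The part $\eta'$ is counted in $H$. Take the steps of
$\eta$ in reverse order, reflect the first coordinate, and add an initial step
$\sfe_1$. This injective operation produces a path $\tilde\eta$ counted in $H$,
with $\hPhi(\tilde\eta)\le\Phi(\eta)+\phi(1)$ and
$(g,D(\tilde\eta))\ge(g,D(\eta))$. So $W(\eta)\le C\hW(\tilde\eta)$, and
\eqref{concat} gives $\sum_\gamma W(\gamma)\le CH^2$. The left-hand side is
infinite by \eqref{fekete}. Therefore $\sum_Lb_L=\infty$.
\end{proof}

Take $g=0$. Since bridge weights factorise over pieces, the lemma gives
$\sum_{\omega\in\Omega}\hW_{0,\lambda_0}(\omega)\ge1$. Every $\omega\in\Omega$ rises
by at least $1$, so
$\sum_{\omega\in\Omega}\hW_{t\sfe_1,\lambda_0}(\omega)\ge\e^t>1$ for $t>0$.
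Comparison with \eqref{apriori} shows that $\Lambda(t\sfe_1)>\lambda_0$. Finally,
let $h_j\ne0$ for some $j$. The vector $h_j\sfe_j$ is the midpoint of $h$ and of
its image under a lattice symmetry. By convexity,
$\Lambda(h)\ge\Lambda(h_j\sfe_j)=\Lambda(|h_j|\sfe_1)>\lambda_0$.\qed

\end{document}
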